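\documentclass[aps,twocolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Nonperturbative response of a laser interferometer arm to a gravitational wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The signal of a laser interferometer is obtained in practice from the delay that a gravitational wave (gw) adds to the round trip of a light ray. Derivations of this rule from Maxwell's equations have used plane light waves and the first order in the strain, with no bound on the remainder. We formulate a well-posed boundary value problem for an arm with a freely falling plane mirror. We prove that the returning field is the flat-space field shifted by the conventional delay, up to an explicitly bounded error. The result holds for beams of finite width and for any smooth weak gw, which need not be plane or analytic. The phase shift need not be small. For a single round trip in an arm of LIGO dimensions, the error of a homodyne measurement stays below $6\times10^{-4}$ of the signal scale over a year of observation. For a linearly polarized gw at normal incidence we also find the sidebands exactly, to all orders in the strain and in the ratio of the two frequencies.
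\end{abstract}

\maketitle

\section{Introduction}

The output of a gravitational wave (gw) interferometer is nearly always computed by timing a light ray between freely falling mirrors \cite{Delay}. Melissinos and Das \cite{MD} recovered the same output from Maxwell's equations, as a pair of sidebands on the laser carrier. They worked to first order in the strain, with a plane light wave and a gw of low frequency at normal incidence. The most complete calculation known to us is that of Mieling, Chru\'sciel and Palenta \cite{MCP}, who allow any incidence and polarization. It too is limited to first order and to plane light waves. It also requires a real analytic metric and gives no bound on the omitted terms. Here we treat finite beams in a general smooth gw and bound the whole error.

We set $c=1$ and write the interval as
\begin{equation}
ds^2=-dt^2+g_{ij}\,dx^idx^j,\qquad g_{ij}=\delta_{ij}+h_{ij}(t,\mathbf x).
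\label{metric}
\end{equation}
This form includes the Transverse Traceless (TT) gauge, and particles at fixed $x^i$ are in free fall. Light feels the metric through the symmetric matrix
\begin{equation}
\kappa^{ij}=\sqrt{\det g}\;g^{ij}=\delta^{ij}+m^{ij}.
\end{equation}
For weak fields $m=\frac12{\rm tr}\,h-h+O(h^2)$, so in the TT gauge $m\simeq-h$. We assume that $m$ is smooth with bounded derivatives, and that
\begin{equation}
|m|\le\epsilon,\qquad |\partial m|\le\epsilon\Omega,\qquad
|\partial\partial' m|\le\epsilon\Omega^2 .
\label{hyp}
\end{equation}
Here $|\cdot|$ is the operator norm, and each of $\partial,\partial'$ is either $\partial_t$ or the derivative along a spatial unit vector. Thus $\epsilon$ bounds the strain and $\Omega$ the angular frequency of the gw. Any superposition of directions, polarizations and waveforms is allowed.

The arm is the region $0\le x\le L$, with transverse coordinates $\mathbf r=(y,z)$. Light enters and leaves at $x=0$ and is reflected at $x=L$. It is observed during $0\le t\le\tau$, where $\tau\ge L$. The only smallness conditions are
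\begin{equation}
\alpha\equiv\epsilon(1+2\Omega L)\le10^{-2},\qquad
\epsilon\Omega\tau\le10^{-2},
\label{small}
\end{equation}
and neither involves the laser frequency.

In section II we recall the delay of a ray, and in section III we pose the problem for the field. In section IV we prove that the field obeys the ray prediction within the bounds (\ref{A}) and (\ref{B}). In section V we return to the geometry of Ref.~\cite{MD} and obtain the exact sidebands, Eq.~(\ref{exact}).

\section{Conventional calculation of the delay}

A ray along the $x$-axis has $|dt/dx|=1+\frac12h_{xx}+O(h^2)$. We will use the quantity
\begin{equation}
\nu=\tfrac12(m^{yy}+m^{zz})=\tfrac12h_{xx}+O(h^2).
\end{equation}
The delays accumulated on the way out ($+$) and on the way back ($-$) are
\begin{align}
\delta_+(t,x,\mathbf r)&=\int_0^x\nu(t-x+s,s,\mathbf r)\,ds,\nonumber\\
\delta_-(t,x,\mathbf r)&=\delta_+(t+x-L,L,\mathbf r)\nonumber\\
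&\quad+\int_x^L\nu(t+x-s,s,\mathbf r)\,ds .
\end{align}
They agree at the mirror, and $\delta_+=0$ at $x=0$. With $\sigma=\pm$ they satisfy
\begin{equation}
D_\sigma\delta_\sigma=\nu,\qquad D_\sigma\equiv\partial_t+\sigma\partial_x .
\label{transport}
\end{equation}
Let $\beta=2\epsilon\Omega L$, so that $\alpha=\epsilon+\beta$. Differentiating under the integrals gives
\begin{align}
&|\delta_+|\le\epsilon x,\qquad|\delta_-|\le\epsilon(2L-x),\nonumber\\
&|\partial_t\delta_\sigma|,\ |\nabla_\perp\delta_\sigma|\le\beta,\qquad
|\partial_j\nabla_\perp\delta_\sigma|\le\beta\Omega,
\label{deltabounds}
\end{align}
where $\nabla_\perp=(\partial_y,\partial_z)$ and $j=t,y,z$.

The delay for a round trip is
\begin{equation}
\Delta(t,\mathbf r)=\delta_-(t,0,\mathbf r).
\end{equation}
For $\nu=\frac12h\cos\Omega t$ it takes the familiar form
\begin{equation}
\Delta=hL\,\frac{\sin\Omega L}{\Omega L}\cos\Omega(t-L).
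\label{sinc}
\end{equation}
If $G_0(t,\mathbf r)$ is the field that returns in the absence of the gw, the conventional prediction is therefore
\begin{equation}
G_\Delta(t,\mathbf r)=G_0\big(t-\Delta(t,\mathbf r),\mathbf r\big).
\label{prediction}
\end{equation}
For a carrier of frequency $\omega$ this is a phase modulation $e^{i\omega\Delta}$. Its first order in $\omega\Delta$ gives the two sidebands of Ref.~\cite{MD}.

\section{The field equations in the arm}

In the metric (\ref{metric}), Maxwell's equations are exactly those of a medium whose permittivity and permeability both equal $\kappa$ \cite{Plebanski}. We collect the fields into $\Psi=(\mathbf E,\mathbf H)$, let $\kappa$ and $m$ act on both halves, and define
\begin{equation}
A(\mathbf p)\Psi=(-\mathbf p\times\mathbf H,\ \mathbf p\times\mathbf E).
\end{equation}
The evolution equations then read
\begin{equation}
{\cal L}\Psi\equiv\partial_t(\kappa\Psi)+A(\nabla)\Psi=0 .
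\label{maxwell}
\end{equation}
The divergence equations follow from these for fields that vanish initially.

The matrix $A(\mathbf p)$ is real and symmetric, with norm $|\mathbf p|$. We write $A,A_y,A_z$ for its values on the three coordinate axes, and $\mathbf n$ for the unit vector along $x$. The eigenvalues of $A$ are $\pm1$ and $0$. The projectors $P_\pm$ select the fields $(\mathbf E,\pm\mathbf n\times\mathbf E)$ with $\mathbf E$ transverse, while $P_0$ selects $E_x$ and $H_x$. For transverse $\mathbf p$ we have
\begin{equation}
P_\sigma mP_\sigma=\nu P_\sigma,\qquad
A(\mathbf p)P_\sigma=P_0A(\mathbf p)P_\sigma .
\label{algebra}
\end{equation}
The first relation holds because, for transverse $\mathbf E$ and $\mathbf E'$,
\begin{equation}
\mathbf E'\cdot m\mathbf E+(\mathbf n\times\mathbf E')\cdot m(\mathbf n\times\mathbf E)
=2\nu\,\mathbf E'\cdot\mathbf E.\nonumber
\end{equation}
The second holds because the cross product of transverse vectors lies along $\mathbf n$.

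The mirror is a perfect conductor made of free particles, so $E_y=E_z=0$ at $x=L$. Reflection in it is described by
\begin{equation}
J\Psi=(E_x,-E_y,-E_z,-H_x,H_y,H_z).
\end{equation}
The matrix $J$ anticommutes with $A$. It commutes with $A_y$, $A_z$ and the transverse block of $m$. Hence
\begin{equation}
JP_\pm=P_\mp J,\qquad JP_-mP_+=P_+mP_-J .
\label{J}
\end{equation}
Any field of the form $(1+J)Z$ obeys the mirror condition. For two fields $\Phi,W$ that obey it, $\Phi^\dagger AW$ vanishes at $x=L$, and an integration by parts gives
\begin{align}
\frac{d}{dt}\int\Phi^\dagger\kappa W\,d^3x
&=\int\big[({\cal L}\Phi-m_t\Phi)^\dagger W+\Phi^\dagger{\cal L}W\big]d^3x\nonumber\\
&\quad+\int_{x=0}\Phi^\dagger(P_+-P_-)W\,d^2r ,
\label{identity}
\end{align}
where $m_t=\partial_tm$.

We next describe the light in flat space. The laser supplies a signal $f(t,\mathbf r)=P_+f$, which we take for now to be smooth and of compact support in $t>0$. We denote by $\|\cdot\|$ the $L^2$ norm over $t$ and $\mathbf r$ at fixed $x$, and by $\|\cdot\|_V$ the norm that also includes $0\le x\le L$. The corresponding inner products are $\langle\,,\rangle$ and $\langle\,,\rangle_V$. Our bounds will be expressed through
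\begin{align}
\eta(f)&=\alpha\big[L\|\nabla_\perp f\|+(1+\Omega L)\|f\|+\alpha L\|\partial_tf\|\big],\nonumber\\
\zeta(f)&=\|\min(1,k^2/\omega^2)\,\hat f\|,
\label{eta}
\end{align}
where $\hat f(\omega,\mathbf k)$ is the unitary Fourier transform in $t$ and $\mathbf r$.

The incident beam $U_+$ is the superposition of vacuum plane waves $e^{i(k_xx+\mathbf k\cdot\mathbf r-\omega t)}$ that has $P_+U_+=f$ at $x=0$. The root $k_x=\sqrt{\omega^2-k^2}$ is continued from the upper half of the $\omega$-plane, where $k_x\sim\omega$ at infinity. Define
\begin{equation}
\gamma=\frac{k}{\omega+k_x}=\frac{\omega-k_x}{k}.
\end{equation}
For real $\omega$ we have $|\gamma|\le\min(1,k/|\omega|)$ and ${\rm Im}\,k_x\ge0$.

Consider a plane wave with a unit electric field along $\mathbf n\times\mathbf k$. Its $P_\pm$ parts have norms $|\omega\pm k_x|/(\sqrt2|\omega|)$, and its $P_0$ part has norm $k/|\omega|$. The other polarization is obtained by $(\mathbf E,\mathbf H)\to(-\mathbf H,\mathbf E)$ and is orthogonal to the first in each part. Therefore
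\begin{align}
|P_+\hat U_+|&\le|\hat f|,\qquad
|P_-\hat U_+|=|\gamma|^2|P_+\hat U_+|,\nonumber\\
|P_0\hat U_+|&=\sqrt2\,|\gamma|\,|P_+\hat U_+| .
\end{align}
It follows that $|\hat U_+|\le2|\hat f|$ and $|\omega(1-P_+)\hat U_+|\le\sqrt3\,k|\hat f|$. Also, $D_+$ multiplies $\hat U_+$ by $-ik\gamma$.

The reflected beam is the image
\begin{equation}
U_-(t,x,\mathbf r)=JU_+(t,2L-x,\mathbf r).
\end{equation}
By Parseval's theorem both beams satisfy, at every $x$ in the arm,
\begin{align}
&\|U_\sigma\|\le2\|f\|,\qquad\|\partial_tU_\sigma\|\le2\|\partial_tf\|,\nonumber\\
&\|\nabla_\perp U_\sigma\|,\ \|D_\sigma U_\sigma\|,\
\|(1-P_\sigma)\partial_tU_\sigma\|\le2\|\nabla_\perp f\|,\nonumber\\
&\|P_{-\sigma}U_\sigma\|\le\zeta(f).
\label{beam}
\end{align}
No paraxial approximation has been made.

For ${\rm Im}\,\omega>0$ the relation $\gamma+1/\gamma=2\omega/k$ gives $|\gamma|<1$ and ${\rm Im}\,\gamma<0$. Thus $\gamma$ and $e^{i(k_x-\omega)x}$ are analytic and bounded there. By the Paley--Wiener theorem $U_+$ vanishes for $t<x$, and $U_-$ vanishes for $t<2L-x$. The unperturbed field is $\Psi_0=U_++U_-$.

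We can now pose the problem in the presence of the gw. The field obeys Eq.~(\ref{maxwell}) and the mirror condition, vanishes for $t\le0$, and satisfies
\begin{equation}
P_+\Psi=P_+\Psi_0\qquad\text{at }x=0 .
\label{port}
\end{equation}
This describes a port that feeds in the same light as in flat space and absorbs what comes back. Since $y$ and $z$ label the free particles of the port, Eq.~(\ref{port}) is a relation between the voltages and currents among these particles. The outputs with and without the gw are
\begin{equation}
G=P_-\Psi\big|_{x=0},\qquad G_0=P_-\Psi_0\big|_{x=0}.
\end{equation}

This problem is well posed. The difference $\Psi-\Psi_0$ obeys a symmetric hyperbolic system with a square integrable source and homogeneous boundary conditions. The boundary matrix $A$ has constant rank. Each boundary condition selects a subspace on which the outward flux is nonnegative, and its dimension, four, is the largest possible. Such a system has a unique $L^2$ solution on every finite time interval. The solution is an $L^2$ limit of smooth fields that obey the boundary conditions and whose images under ${\cal L}$ also converge \cite{Friedrichs}. This justifies the use of Eq.~(\ref{identity}) below.

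\section{Solution for an arbitrary gw}

We will construct a trial field that contains the delay without expanding in it, and then show that the true field stays close to it. For a function $Z$ belonging to the beam $\sigma$, let $\tilde Z$ denote $Z$ with $t$ replaced by $t-\delta_\sigma$. Subscripts $t,x,y,z$ on $U$ and $\delta$ denote derivatives, taken before this replacement. Since $|\partial_t\delta_\sigma|\le10^{-2}$, a change of variable gives
\begin{equation}
\|\tilde Z\|\le1.01\|Z\|,\qquad
\|\tilde Z-Z\|\le2.02\,\epsilon L\|\partial_tZ\| .
\label{shift}
\end{equation}
The second bound follows from $\tilde Z-Z=-\delta\int_0^1(\partial_tZ)(t-s\delta)\,ds$.

We drop the index $\sigma$ where it is clear, and define
\begin{align}
B&=m-\delta_t-A(\nabla\delta),\nonumber\\
M&=-(P_0+\tfrac12P_{-\sigma})mP_\sigma+A(\nabla_\perp\delta)P_\sigma .
\end{align}
By Eq.~(\ref{transport}), $BP_\sigma=[m-\nu-A(\nabla_\perp\delta)]P_\sigma$, and by Eq.~(\ref{algebra}) this has no $P_\sigma$ part. The matrix $1-\sigma A$ equals $1$ on the range of $P_0$ and $2$ on that of $P_{-\sigma}$. Hence
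\begin{equation}
(1-\sigma A)M=-BP_\sigma .
\label{cancel}
\end{equation}
From Eqs.~(\ref{hyp}), (\ref{transport}) and (\ref{deltabounds}) we also find
\begin{align}
&|B|\le2\epsilon+3\beta\le3\alpha,\qquad|M|\le\alpha,\qquad|AM|\le\epsilon/2,\nonumber\\
&|\partial_x(AM)|\le\epsilon\Omega/2,\qquad
|\partial_jM|\le\alpha\Omega\quad(j=t,y,z),
\label{matrices}
\end{align}
where we used $AM=\frac{\sigma}{2}P_{-\sigma}mP_\sigma$.

The trial field is
\begin{equation}
\Psi_1=(1+M_+)\tilde U_++(1+M_-)\tilde U_- .
\label{trial}
\end{equation}
It vanishes for $t\le0$, by the first line of Eq.~(\ref{deltabounds}). At the mirror $\tilde U_-=J\tilde U_+$, and Eq.~(\ref{J}) gives
\begin{equation}
(1-P_0)\Psi_1=(1+J)(1-P_0)(1+M_+)\tilde U_+ .
\end{equation}
Thus $\Psi_1$ obeys the mirror condition exactly.

To see how well it obeys the field equations, note that for any matrix function $N$ the chain rule gives
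\begin{align}
{\cal L}(N\tilde U)&=({\cal L}N)\tilde U+(B-\delta_tm)N\tilde U_t\nonumber\\
&\quad+N\tilde U_t+AN\tilde U_x+A_yN\tilde U_y+A_zN\tilde U_z .
\end{align}
For $N=1$ the second line vanishes, because $U$ solves the flat equations. For $N=M$ we substitute $U_x=\sigma(DU-U_t)$ and use Eq.~(\ref{cancel}). Adding the two results cancels the large term $BP_\sigma\tilde U_t$ and leaves
\begin{align}
R_\sigma&\equiv{\cal L}\big[(1+M)\tilde U\big]\nonumber\\
&=(m_t+{\cal L}M)\tilde U+\big[BM-\delta_tm(1+M)\big]\tilde U_t\nonumber\\
&\quad+B(1-P_\sigma)\tilde U_t+\sigma AM\,\widetilde{DU}\nonumber\\
&\quad+A_yM\tilde U_y+A_zM\tilde U_z .
\label{residual}
\end{align}
By Eq.~(\ref{matrices}) the first two coefficients satisfy
\begin{align}
|m_t+{\cal L}M|&\le\big[\epsilon(1+\alpha)+(1+\epsilon)\alpha+\tfrac{\epsilon}{2}+2\alpha\big]\Omega\nonumber\\
&\le4.6\,\alpha\Omega,\nonumber\\
|BM-\delta_tm(1+M)|&\le3\alpha^2+\epsilon\beta(1+\alpha)\le4\alpha^2 .
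\end{align}
By Eqs.~(\ref{beam}) and (\ref{shift}), the last two lines of Eq.~(\ref{residual}) have norm at most $2.02(3+\frac12+\sqrt2)\alpha\|\nabla_\perp f\|$. Altogether, at every $x$,
\begin{equation}
\|R_\sigma\|\le10\alpha\big(\|\nabla_\perp f\|+\Omega\|f\|+\alpha\|\partial_tf\|\big)\le\frac{10\eta}{L},
\end{equation}
where $\eta=\eta(f)$. The total residual $R={\cal L}\Psi_1$ therefore obeys
\begin{equation}
\|R\|_V\le20\,\eta/\sqrt L .
\label{R}
\end{equation}

At $x=0$ we have $\delta_+=0$ and $\delta_-=\Delta$. The trial field misses the prescribed input and the predicted output by
\begin{align}
d&\equiv P_+(\Psi_1-\Psi_0)
=P_+(\tilde U_--U_-)-\tfrac12P_+mP_-\tilde U_-,\nonumber\\
d'&\equiv P_-\Psi_1-G_\Delta\nonumber\\
&=P_-\big[U_+(t)-U_+(t-\Delta)\big]-\tfrac12P_-mP_+U_+ .
\end{align}
In each case the time shift acts only on the backward part $P_{-\sigma}U_\sigma$ of a beam. Eqs.~(\ref{beam}) and (\ref{shift}) then give
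\begin{equation}
\|d\|,\ \|d'\|\le4.04\,\epsilon L\|\nabla_\perp f\|+1.01\,\epsilon\|f\|\le5\eta .
\label{d}
\end{equation}

We now estimate the error $W=\Psi-\Psi_1$. From here on, time integrals run over $0\le t\le\tau$. The error vanishes at $t=0$ and obeys the mirror condition. It satisfies ${\cal L}W=-R$, and $P_+W=-d$ at the port. Let
\begin{equation}
X^2=\max_{t\le\tau}\Big[\int W^\dagger\kappa W\,d^3x
+\int_0^t\!dt'\!\int_{x=0}|P_-W|^2d^2r\Big].
\end{equation}
Since $\kappa\ge0.99$, we have $\int|W|^2d^3x\le X^2/0.99$ at all times. We put $\Phi=W$ in Eq.~(\ref{identity}), integrate in time and use the Schwarz inequality. This gives
\begin{equation}
X^2\le\|d\|^2+\frac{2\sqrt\tau\,\|R\|_V}{\sqrt{0.99}}\,X+\frac{\epsilon\Omega\tau}{0.99}\,X^2 .
\end{equation}
The coefficient of the last term is at most $1/99$. With Eqs.~(\ref{R}) and (\ref{d}), and with $\tau\ge L$, we obtain
\begin{equation}
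X\le40.7\,\eta\sqrt{\tau/L}+5.1\,\eta\le46\,\eta\sqrt{\tau/L}.
\label{X}
\end{equation}
Because $G-G_\Delta=P_-W+d'$, we arrive at the first result,
\begin{equation}
\boxed{\ \|G-G_\Delta\|\le51\,\eta(f)\sqrt{\tau/L}.\ }
\label{A}
\end{equation}

The factor $\sqrt{\tau/L}$ allows for error light that might linger in the arm. A detector, however, measures the overlap of $G$ with a reference beam, and for this quantity we can do better. Let $\varphi(t,\mathbf r)=P_-\varphi$ be the local oscillator multiplied by the template of the search. We take it to be smooth and of compact support in $0<t<\tau$.

The idea is to send $\varphi$ backward through the arm. Let $\Theta$ replace $t$ by $\tau-t$ and $\mathbf H$ by $-\mathbf H$. This operation interchanges $P_+$ and $P_-$ and preserves the mirror condition. It turns the operator ${\cal L}$ of the reversed metric, which also obeys Eq.~(\ref{hyp}), into $-{\cal L}$. We build the trial field (\ref{trial}) for the signal $\Theta\varphi$ in the reversed metric, apply $\Theta$ to it, and call the result $\Phi$.

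This field vanishes at $t=\tau$ and obeys the mirror condition. Eqs.~(\ref{beam}), (\ref{shift}), (\ref{R}) and (\ref{d}) give
\begin{align}
\|\Phi\|&\le4.1\|\varphi\|&&\text{at every }x,\nonumber\\
\|P_-\Phi-\varphi\|&\le\zeta(\varphi)+5\eta(\varphi)&&\text{at }x=0,\nonumber\\
\|{\cal L}\Phi-m_t\Phi\|_V&\le24.1\,\eta(\varphi)/\sqrt L .
\label{Phi}
\end{align}
In the last line we used $\epsilon\Omega L\|\varphi\|\le\eta(\varphi)$.

When Eq.~(\ref{identity}) is integrated from $0$ to $\tau$ its left side vanishes. Rearranging, we find
\begin{align}
\langle\varphi,G-G_\Delta\rangle
&=\langle\varphi,d'\rangle-\langle\Phi,d\rangle-\langle\Phi,R\rangle_V\nonumber\\
&\quad+\langle{\cal L}\Phi-m_t\Phi,W\rangle_V\nonumber\\
&\quad-\langle P_-\Phi-\varphi,P_-W\rangle ,
\end{align}
where the products without a subscript are taken at $x=0$. The first line is at most $(5+20.5+82)\,\eta(f)\|\varphi\|$ in modulus. In the other two lines $W$ is multiplied by a small defect of $\Phi$. There we use Eqs.~(\ref{X}) and (\ref{Phi}), together with $\|W\|_V\le1.01\sqrt\tau X$ and $\|P_-W\|\le X$. The second result follows:
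\begin{equation}
\boxed{\begin{aligned}
&|\langle\varphi,G-G_\Delta\rangle|\le110\,\eta(f)\|\varphi\|\\
&\quad+46\,\eta(f)\sqrt{\frac{\tau}{L}}
\Big[\zeta(\varphi)+30\,\eta(\varphi)\sqrt{\frac{\tau}{L}}\,\Big].
\end{aligned}}
\label{B}
\end{equation}

Eq.~(\ref{identity}) with $\Phi=W=\Psi$ shows that $G$ depends continuously on $f$ in $L^2$. Both results therefore extend by continuity to all $f$ and $\varphi$ that have the stated support in time and are square integrable together with their first derivatives. Gaussian profiles are included.

In conclusion, under the conditions (\ref{hyp}) and (\ref{small}) the solution of Maxwell's equations reproduces the conventional prediction (\ref{prediction}) within the bounds (\ref{A}) and (\ref{B}). For a Michelson interferometer with an ideal beam splitter the output is a fixed linear combination of the fields from the two arms, and the bounds for the two arms add.

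\section{Exact solution at normal incidence}

For the geometry of Ref.~\cite{MD} the corrections to the ray result can be found exactly. We take a gw traveling toward negative $z$ and polarized along the arms,
\begin{equation}
ds^2=-dt^2+a^2(u)\,dx^2+b^2(u)\,dy^2+dz^2,
\end{equation}
with $u=t+z$, and we put $v=t-z$. The positive functions $a$ and $b$ are arbitrary, and the conditions (\ref{small}) are not needed in this section. The metric is an exact vacuum solution when $a''/a+b''/b=0$.

Here $\kappa={\rm diag}(b/a,\,a/b,\,ab)$. For fields independent of $y$ we set
\begin{equation}
\mathbf E=(0,-\partial_t{\cal A},0),\qquad
\kappa\mathbf H=(-\partial_z{\cal A},0,\partial_x{\cal A}).
\end{equation}
Faraday's law is then an identity. With $q=a/b$, Amp\`ere's law becomes
\begin{equation}
\partial_t(q\,\partial_t{\cal A})-\partial_z(q\,\partial_z{\cal A})
=\frac{1}{ab}\,\partial_x^2{\cal A}.
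\end{equation}
The left side equals $4\sqrt q\,\partial_u\partial_v(\sqrt q\,{\cal A})$. In terms of
\begin{equation}
\psi=\sqrt q\,{\cal A},\qquad\xi(u)=\int_0^u\frac{du'}{a^2(u')},
\end{equation}
we therefore obtain the wave equation of flat space,
\begin{equation}
4\,\partial_\xi\partial_v\psi=\partial_x^2\psi .
\label{flat}
\end{equation}
The mirror condition is $\psi=0$ at $x=L$. The substitution $(\mathbf E,\mathbf H)\to(-\mathbf H,\mathbf E)$ gives light polarized along $z$, as in Ref.~\cite{MD}, and the condition is then $\partial_x\psi=0$. In the two cases an incident wave $\psi(\xi,v,x)$ is reflected exactly into $\mp\psi(\xi,v,2L-x)$. For any waveform, the arm thus acts like a flat arm in the variables $\xi$ and $v$.

As in Ref.~\cite{MCP}, we prescribe the emitted wave on the plane $x=0$ and let the returning wave pass through this plane. For a laser of fixed proper frequency we take $\psi=e^{-i\omega t}=e^{-i\omega v/2}e^{-i\omega u/2}$ there. It remains to expand the last factor in waves $e^{-i\lambda\xi}$. By Eq.~(\ref{flat}), each of these propagates along the arm with wavenumber $\sqrt{2\omega\lambda}$.

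For a sinusoidal gw we choose
\begin{equation}
a^{-2}=1-h\cos\Omega u,\qquad|h|<1,
\end{equation}
so that $h_{xx}=h\cos\Omega u+O(h^2)$. Since $b$ has dropped out of Eq.~(\ref{flat}), it may be fixed by the vacuum equation, on any interval where it stays positive. The relation between $\xi$ and $u$ is now Kepler's equation,
\begin{equation}
\Omega\xi=\Omega u-h\sin\Omega u .
\end{equation}
The function $e^{i\omega(\xi-u)/2}$ is periodic and analytic in $\xi$. With $K=\omega/2\Omega$ we can therefore write
\begin{equation}
e^{-i\omega u/2}=\sum_{n=-\infty}^{\infty}c_n\,e^{-i(K+n)\Omega\xi},
\end{equation}
where the $c_n$ decrease exponentially. One integration by parts, as in Bessel's solution of the Kepler problem \cite{Watson}, gives
\begin{align}
c_n&=\frac{K}{K+n}\int_0^{2\pi}\frac{d\theta}{2\pi}\,
e^{i[n\theta-(K+n)h\sin\theta]}\nonumber\\
&=\frac{K}{K+n}\,J_n(z_n),\qquad z_n=(K+n)h .
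\end{align}
If $K+n=0$ the limit is understood. The $n$th term has wavenumber
\begin{equation}
k_n=\sqrt{\omega^2+2n\omega\Omega},
\end{equation}
where we take the positive or the positive imaginary root, for outgoing or decaying waves. In one round trip this term is multiplied by $\mp e^{2ik_nL}$.

To return from $\xi$ to $u$ we use $e^{iz\sin\Omega u}=\sum_jJ_j(z)e^{ij\Omega u}$. The wave that arrives back at $x=0$ is $\mp e^{-i\omega t}\sum_lS_l\,e^{-il\Omega u}$, and the amplitude of the sideband at $\omega+l\Omega$ is
\begin{equation}
\boxed{\ S_l=\sum_{n=-\infty}^{\infty}\frac{K}{K+n}\,
J_n(z_n)\,J_{n-l}(z_n)\,e^{2ik_nL}.\ }
\label{exact}
\end{equation}
This holds for every $|h|<1$ and for all values of $\Omega/\omega$ and $\Omega L$.

An input mirror with constant amplitude reflectivity $\rho$ is easily included, because multiplication by a constant commutes with the change of variable. The round-trip factor $Y_n=\mp e^{2ik_nL}$ is then replaced by the Fabry--Perot factor $(Y_n-\rho)/(1-\rho Y_n)$.

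To first order in $h$ only two terms contribute to each of the nearest sidebands, and
\begin{equation}
S_{\pm1}=\pm\frac{h\omega}{4\Omega}\left(e^{2ik_{\pm1}L}-e^{2i\omega L}\right).
\end{equation}
If we further approximate $k_{\pm1}\simeq\omega\pm\Omega$, this becomes
\begin{equation}
S_{\pm1}\simeq\frac i2\,e^{2i\omega L}\,h\omega L\,
\frac{\sin\Omega L}{\Omega L}\,e^{\pm i\Omega L},
\end{equation}
which is the result of Ref.~\cite{MD} and agrees with Eq.~(\ref{sinc}). The next term in $k_{\pm1}$ is $-\Omega^2/2\omega$. It fills in the zeros of the ray response, where $|S_{\pm1}|\simeq h\Omega L/4$ for $\Omega^2L\ll\omega$. This agrees with the amplitude modulation found by Mieling \cite{Mieling}.

\section{Discussion}

To see the size of the bounds, take a Gaussian beam $e^{-i\omega t-r^2/w^2}$ with a slowly varying envelope. The natural scale of the signal is $\epsilon\omega L\|f\|$, and
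\begin{equation}
\frac{\eta(f)}{\epsilon\omega L\|f\|}\simeq(1+2\Omega L)
\left[\frac{\sqrt2}{\omega w}+\frac1{\omega L}+\frac\Omega\omega+\alpha\right].
\end{equation}
The relative error is thus controlled by the divergence of the beam, the optical wavelength and the strain. The phase shift $\epsilon\omega L$ does not appear, and it may be large.

For $L=4$ km, $w=5$ cm, a wavelength of 1064 nm, $\epsilon=10^{-21}$ and $\Omega/2\pi=100$ Hz, this ratio is $4.9\times10^{-6}$. For $\tau$ equal to one year, $\epsilon\Omega\tau\simeq2\times10^{-11}$ and $\sqrt{\tau/L}\simeq1.5\times10^6$. A reference beam with the same angular spectrum has $\eta(\varphi)\simeq1.2\times10^{-16}\|\varphi\|$ and $\zeta(\varphi)\simeq3\times10^{-11}\|\varphi\|$. The second line of Eq.~(\ref{B}) is then less than one percent of the first. The error of the measurement is below $6\times10^{-4}\,\epsilon\omega L\|f\|\,\|\varphi\|$. We have not tried to optimize the constants.

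Maxwell's equations with reflecting boundaries were solved to first order in the gw by Cooperstock, and later by Cooperstock and Faraoni \cite{Cooperstock}. Recent field calculations remain at this order \cite{Recent}. Harte \cite{Harte} treated nonlinear plane waves, but within geometric optics. Montanari and Calura \cite{Montanari} found the free electromagnetic modes in an exact plane wave, and the variable $\xi$ already appears in their phases. Moore \cite{Moore} used a similar change of null coordinate for moving mirrors. What section V adds is the laser and mirror conditions and the resulting spectrum (\ref{exact}).

The closest earlier work is Ref.~\cite{MCP}. There the full field is prescribed on the emitting plane, and existence follows from the Cauchy--Kovalevskaya theorem. The authors point out that this problem is ill posed without analyticity. They do not estimate the allowed range of the strain, and they leave Gaussian beams for future work. Prescribing only the incoming half of the field, as in Eq.~(\ref{port}), has let us deal with all three points. On the other hand, they include dielectrics and give the subleading first-order terms explicitly for any incidence. Away from normal incidence we only bound those terms.

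Our tools are standard ones. The corrector $M$ follows Lax's construction of oscillatory solutions \cite{Lax}, and the backward field $\Phi$ is the duality argument of Aubin and Nitsche from numerical analysis. Energy estimates have also been applied to Gaussian beams in inhomogeneous media \cite{COS}. An error that merely vanishes as $\omega\to\infty$ would not suffice here, since the signal itself is of order $10^{-11}$. What matters is that every term of $\eta$ is proportional to the strain, with the diffraction of the unperturbed beam kept exactly.

The bounds of section IV apply to one round trip between a port and a plane mirror, both made of free particles. Curved mirrors, the elasticity of the optics and recycling cavities are not covered.

\begin{thebibliography}{99}

\bibitem{Delay} F. B. Estabrook and H. D. Wahlquist, Gen. Relativ. Gravit. {\bf 6}, 439 (1975); L. S. Finn, Phys. Rev. D {\bf 79}, 022002 (2009); M. Rakhmanov, Class. Quantum Grav. {\bf 26}, 155010 (2009).

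\bibitem{MD} A. Melissinos and A. Das, Am. J. Phys. {\bf 78}, 1160 (2010), arXiv:1002.0809.

\bibitem{MCP} T. B. Mieling, P. T. Chru\'sciel and S. Palenta, Class. Quantum Grav. {\bf 38}, 215004 (2021), arXiv:2107.07727.

\bibitem{Plebanski} J. Plebanski, Phys. Rev. {\bf 118}, 1396 (1960).

\bibitem{Friedrichs} K. O. Friedrichs, Commun. Pure Appl. Math. {\bf 11}, 333 (1958); P. D. Lax and R. S. Phillips, Commun. Pure Appl. Math. {\bf 13}, 427 (1960); J. Rauch, Trans. Amer. Math. Soc. {\bf 291}, 167 (1985).

\bibitem{Watson} G. N. Watson, {\it A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, 1944), Ch. 17.

\bibitem{Mieling} T. B. Mieling, Class. Quantum Grav. {\bf 38}, 175007 (2021), arXiv:2103.03802.

\bibitem{Cooperstock} F. I. Cooperstock, Ann. Phys. (N.Y.) {\bf 47}, 173 (1968); F. I. Cooperstock and V. Faraoni, Class. Quantum Grav. {\bf 10}, 1189 (1993).

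\bibitem{Recent} J. Gu\'e, T. Krokotsch and G. Moortgat-Pick, arXiv:2602.08507; L. Lou, H. Wu and X.-L. Fan, arXiv:2605.28663.

\bibitem{Harte} A. I. Harte, Class. Quantum Grav. {\bf 32}, 175017 (2015), arXiv:1502.03658.

\bibitem{Montanari} E. Montanari and M. Calura, Ann. Phys. (N.Y.) {\bf 282}, 449 (2000), arXiv:gr-qc/0002025.

\bibitem{Moore} G. T. Moore, J. Math. Phys. {\bf 11}, 2679 (1970).

\bibitem{Lax} P. D. Lax, Duke Math. J. {\bf 24}, 627 (1957).

\bibitem{COS} S. C. Collingbourne, M. A. Oancea and J. Sbierski, arXiv:2603.28697.

\end{thebibliography}

\end{document}
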